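\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\um}{\underline{m}}
\newcommand{\ltwoord}{\ell_2^\downarrow}
\newcommand{\ORDX}{\mathcal{E}^\downarrow}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\MCLD}{\mathrm{MCLD}(\lambda)}
\newcommand{\cadlag}{c\`adl\`ag}

\title[A short proof of the tilt-and-shift representation]
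{A short proof of the tilt-and-shift representation of the
multiplicative coalescent with linear deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Martin and R\'ath
that the \emph{multiplicative coalescent with linear deletion}, started from
any square-summable state, can be read off from the excursions of one random
function which is tilted and shifted deterministically. The shift is the
inverse of the fixed point of a contraction. For finitely many blocks the law
of the process is identified by one change of variables. To pass to infinitely
many blocks we follow only the times at which a given block dies or a given
pair merges, so that neither the Feller property nor any continuity of
excursion lengths is needed. The construction also yields a deterministic
uniqueness property of the shift which Martin and R\'ath conjectured.
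\end{abstract}

\maketitle

\section{Introduction}

\subsection{The process $\MCLD$ and its rigid representation}

The \emph{multiplicative coalescent with linear deletion}, or $\MCLD$, is a
Markov process on
\[
\ltwoord=\Big\{\um=(m_1,m_2,\dots)\;:\; m_1\ge m_2\ge\dots\ge0,\
\sum_i m_i^2<\infty\Big\}
\]
with a parameter $\lambda\ge0$. A state lists the masses of a family of blocks,
and there are two kinds of transition:
\begin{equation}\label{eq:rates}
\begin{array}{ll}
\text{merger of two blocks with masses $a$ and $b$,}&\text{at rate } ab;\\
\text{deletion of a block with mass $a$,}&\text{at rate }\lambda a.
\end{array}
\end{equation}
For $\lambda=0$ this is the multiplicative coalescent of Aldous \cite{Aldous}.
For $\lambda>0$ it was introduced in \cite{MR,RathFeller}, and it is a scaling
limit of the mean-field frozen percolation model of \cite{RathFrozen}; see
\cite{RSY} for recent work on that model.

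The main theorem of Martin and R\'ath \cite[Theorem 2.13]{MR} realises $\MCLD$
in a ``rigid'' way, with no randomness after time zero. One samples a function
$f_0$ whose excursions have lengths $m_i$. As time passes, its graph is raised
and tilted, and it is shifted to the left so as to discard the excursions which
reach level zero. The lengths of the remaining excursions then evolve as
$\MCLD$. The hard case is $\sum_i m_i=\infty$, when there is no first excursion
and the times of shifts are dense.

\subsection{Contributions of this paper}

We reprove this theorem in full, treating all $\um\in\ltwoord$ and all
$\lambda\ge0$ together. There are three steps.

\begin{itemize}
\item {\bf The shift comes from a fixed point equation.}
Let $\tau(x)$ be the time at which the point $x$ of the initial graph is
discarded. A surviving point $u$ rises at speed $\lambda$ plus the surviving
length of $[0,u]$, and $x$ is discarded once every $u\le x$ has reached level
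zero. This suggests the equation
\begin{equation}\label{eq:intro}
\lambda\tau(x)=-\inf_{0\le u\le x}\Big(f_0(u)+\int_0^u\tau(v)\dd v\Big).
\end{equation}
We take \eqref{eq:intro} as the definition of $\tau$, and the shift $\Phi$ as
the inverse of $\tau$. This makes $\Phi(t)$ a first passage time, and two of the
three assertions of the theorem follow at once.

\item {\bf The finite case is a change of variables.}
The levels of the excursions move as sticky particles. Their total momentum
does not depend on their order, and it equals the total jump rate in
\eqref{eq:rates}. The individual rates then come from Jacobians.

\item {\bf The limit is taken one pair of blocks at a time.}
The whole trajectory is determined by countably many death times and merging
times. Each of these converges almost surely under truncation, both for the
excursions and for the random graph which defines $\MCLD$.
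\end{itemize}

From the literature we take only the definition of $\MCLD$. The tools are the
contraction principle, the Borel--Cantelli lemmas and elementary properties of
exponential random variables.

\subsection{Related work}

\subsubsection{The proof of Martin and R\'ath}
The only earlier proof for $\lambda>0$ that we know of is the one in \cite{MR}.
For finitely many blocks, it links $\MCLD$ to an interval coalescent in
size-biased order, that process to a particle system, and the particle system
to the excursions. For general $\um$, it obtains the shift as a vague limit by
estimating the effect of inserting a particle. It then proves that excursion
lengths are \cadlag{} in time and converge at times when all excursions are
strict, and identifies the limit by means of the Feller property, which is the
main theorem of the separate paper \cite{RathFeller}.

We keep three ideas from \cite{MR}: the particle system, the fact that it
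preserves independent exponential heights, and truncation. Moreover,
\eqref{eq:intro} is a continuum form of the recursion for death times which is
used in \cite[Section 5.2.1]{MR} to prove the insertion estimate. The other
steps listed above are not needed here. Our last step rests on the fact that
two vertices of the random graph are joined by only finitely many simple paths.
This fact, and path counting of the kind by which we prove it, appear in
\cite[Section 2]{RathFeller}.

\subsubsection{Tilt representations}
For $\lambda=0$, excursion representations at a fixed time go back to Aldous
\cite{Aldous} and Aldous and Limic \cite{AL}. Representations of the whole
process are due to Armend\'ariz \cite{Armendariz}, Uribe Bravo \cite{Uribe},
Broutin and Marckert \cite{BM} and Limic \cite{Limic}. The particle system with
$\lambda=0$ originates in the work of Armend\'ariz and Uribe Bravo, and Limic
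gives a partition-valued form of the finite representation.

\subsubsection{Reflection with inert drift}
When $f_0$ is continuous, \eqref{eq:intro} is a Skorokhod reflection problem in
which the drift is proportional to the local time $\lambda\tau$. Such equations
were studied by Knight \cite{Knight} and White \cite{White}. We solve
\eqref{eq:intro} by the usual Picard argument, which also allows for jumps.

\subsection{Plan of the paper}

Section \ref{sec:main} contains the definitions and statements. The three steps
above are carried out in Sections \ref{sec:shift}, \ref{sec:finite} and
\ref{sec:limit}. Section \ref{sec:unique}, which is not needed for the main
theorem, proves the uniqueness of the shift.

\section{Main results}\label{sec:main}

Fix $\lambda\ge0$ and $\um\in\ltwoord$, and let $L=\sum_i m_i\le\infty$. The
labels $i,j$ always range over the positive integers whose mass is non-zero.
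For $g:[0,\infty)\to\R\cup\{-\infty\}$ we write
$\bar g(x)=\inf_{0\le u\le x}g(u)$.

\begin{definition}\label{def:exc}
Let $g$ be right-continuous and lower semi-continuous. An \emph{excursion} of
$g$ is an interval $[l,r)$, $0\le l<r<\infty$, such that $g>g(l)$ on $[0,l)$
and $r=\inf\{x:g(x)<g(l)\}$. We denote by $\ORDX(g)$ the non-increasing
rearrangement of the excursion lengths, when it exists.
\end{definition}

\subsection{Graphical construction of $\MCLD$}

We recall the definition of the process from \cite[Section 3]{RathFeller}.

\begin{definition}\label{def:graph}
Take independent times $\xi_{ij}\sim\Exp(m_im_j)$, $i<j$, and
$\xi_{0i}\sim\Exp(\lambda m_i)$, where $\Exp(a)$ has rate $a$ and $\Exp(0)$ is
infinite. Let $G_t$ be the graph on the labels whose edges are the pairs with
$\xi_{ij}\le t$. Initially all vertices are alive. At time $s=\xi_{0i}$,
lightning strikes $i$. If $i$ is alive, this kills its component in the
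restriction of $G_s$ to the living vertices. The \emph{blocks} at time $t$ are
the components of $G_t$ restricted to the vertices not killed during $[0,t]$,
and the mass of a block $B$ is $\sum_{i\in B}m_i$. The non-increasing sequence
$\mathbf m_t\in\ltwoord$ of block masses is the \emph{$\MCLD$ process started
from $\um$}.
\end{definition}

Almost surely each component of $G_t$ is struck only finitely often during
$[0,t]$ (we reprove this in Lemma \ref{lem:paths}). The state at time $t$ is
obtained by processing these strikes chronologically, separately in each
component.

\subsection{Tilt-and-shift representation}

\begin{definition}\label{def:f0}
Let $E_i\sim\Exp(m_i)$ be independent, and for $x,y\ge0$ put
\[
M(y)=\sum_i m_i\ind[E_i\le y],\qquad f_0(x)=-\inf\{y\ge0:M(y)>x\}.
\]
Given a locally finite measure $\nu$ on $[0,\infty)$, let $\Phi(t)=\nu[0,t]$ and
\begin{equation}\label{eq:g}
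g_t(x)=f_0\big(x+\Phi(t)\big)+\big(x+\Phi(t)+\lambda\big)t-\int_0^t\Phi(s)\dd s,
\qquad t,x\ge0.
\end{equation}
\end{definition}

\begin{theorem}[Martin and R\'ath]\label{thm:main}
There is a random locally finite measure $\nu$, equal to zero if $\lambda=0$,
for which $g_0=f_0$ and the following hold.
\begin{enumerate}[(i)]
\item The process $(\ORDX(g_t))_{t\ge0}$ is distributed as $\MCLD$ started from
$\um$.
\item If $L=\infty$, then $g_t(0)=0$ for all $t\ge0$.
\item For all $t,x\ge0$, the event $\{\Phi(t)\le x\}$ belongs to
$\mathcal F_x^+=\bigcap_{\varepsilon>0}\mathcal F_{x+\varepsilon}$, where
$\mathcal F_x=\sigma(f_0(u):0\le u\le x)$.
\end{enumerate}
\end{theorem}

This is Theorem 2.13 of \cite{MR}, and the case $\lambda=0$ is Theorem 2.8
there. We prove (ii) and (iii) in Section \ref{sec:death}, and (i) in Section
\ref{sec:limit}.

\medskip

The next statement was conjectured in \cite[Remark 2.14(iv)]{MR}. In it,
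$g_{t-}$ denotes the pointwise left limit in $t$, with $g_{0-}=f_0$ and
$\Phi(0-)=0$.

\begin{proposition}\label{prop:unique}
Let $\lambda>0$, and let $f_0:[0,\infty)\to\R$ be any continuous function with
$f_0(0)=0$ and $f_0(x)/x\to-\infty$ as $x\to\infty$. There is exactly one
locally finite measure $\nu$ for which the functions \eqref{eq:g} satisfy, for
all $t\ge0$,
\begin{equation}\label{eq:control}
g_t(0)=0\qquad\text{and}\qquad g_{t-}\ge0\ \text{ on }\ [0,\nu(\{t\})].
\end{equation}
\end{proposition}

\section{Construction of the shift}\label{sec:shift}

In this section we construct $\nu$ and describe the excursions of $g_t$. No
approximation is involved.

\subsection{Some facts about $f_0$}

\begin{lemma}\label{lem:f0}
Almost surely the $E_i$ are distinct and the following hold.
\begin{enumerate}[(a)]
\item The function $f_0$ is non-increasing, right-continuous, negative on
$(0,\infty)$ and finite exactly on $[0,L)$. Moreover $f_0(x)/x\to-\infty$ as
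$x\to\infty$.
\item Let $x_i=M(E_i-)$ and $I_i=[x_i,x_i+m_i)$. Then $f_0=-E_i$ on $I_i$, and
these disjoint intervals cover Lebesgue-almost all of $[0,L)$.
\item If $L=\infty$, then $f_0$ is continuous and $f_0(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E M(y)/y=\sum_i m_i(1-e^{-m_iy})/y$. The $i$th term is at most
$m_i^2$, so the sum is finite and tends to $0$ as $y\to\infty$. Since
$\Var M(y)\le\sum_i m_i^2$, Chebyshev's inequality and Borel--Cantelli give
$M(y)/y\to0$ along the integers, and hence along the reals by monotonicity. Thus
$M$ is finite and right-continuous, and it increases sublinearly from $M(0)=0$
to the limit $L$. Inverting $M$ gives (a) and the first claim in (b). The
intervals $I_i$ with $E_i\le y$ lie in $[0,M(y))$ and have total length $M(y)$,
which gives the second.

If $L=\infty$ and $0<a<b$, then
$\sum_i\P(a<E_i<b)\ge(b-a)e^{-bm_1}\sum_i m_i=\infty$. By the second
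Borel--Cantelli lemma, the monotone function $f_0$ has dense range in
$(-\infty,0]$, and (c) follows.
\end{proof}

From now on we remove the exceptional null set from the probability space.

\subsection{Death times}\label{sec:death}

We solve \eqref{eq:intro} with a Borel weight $w:[0,\infty)\to[0,1]$ inserted.
The weight will be used only for truncation, and we drop it from the notation
when $w\equiv1$.

\begin{lemma}\label{lem:tau}
Let $\lambda>0$. There is a unique locally bounded Borel function $\tau^w$ on
$[0,L)$ such that
\begin{equation}\label{eq:tau}
\lambda\tau^w(x)=-\inf_{0\le u\le x}\Big(f_0(u)+\int_0^u w(v)\tau^w(v)\dd v\Big).
\end{equation}
It is non-negative and non-decreasing, and $\tau(x)$ is
$\mathcal F_x$-measurable. If $w_n\to1$ almost everywhere on $[0,L)$, then
$\tau^{w_n}\to\tau$ uniformly on compact subsets of $[0,L)$.
\end{lemma}

\begin{proof}
Fix $K<L$, and give the bounded Borel functions on $[0,K]$ the complete norm
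$\|h\|=\sup_x e^{-2x/\lambda}|h(x)|$. Write \eqref{eq:tau} as
$\tau^w=\Psi_w\tau^w$. Then
\[
|\Psi_wh(x)-\Psi_wh'(x)|\le\frac1\lambda\int_0^x|h-h'|\dd v
\le\frac12e^{2x/\lambda}\|h-h'\|,
\]
so $\Psi_w$ is a contraction and has a unique fixed point. These fixed points
are consistent as $K$ varies. Every function $\Psi_wh$ is non-negative (take
$u=0$), non-decreasing and right-continuous. By right-continuity the infimum in
\eqref{eq:tau} may be restricted to rational $u$ and $u=x$. Hence the iterates
of $\Psi_1$ started from $0$ are adapted to $(\mathcal F_x)$, and so is their
limit $\tau$. The last claim follows from
\[
\|\tau^w-\tau\|\le\|\Psi_w\tau^w-\Psi_w\tau\|+\|\Psi_w\tau-\Psi_1\tau\|
\le\frac12\|\tau^w-\tau\|+\frac1\lambda\int_0^K(1-w)\tau\dd v. \qedhere
\]
\end{proof}

We set $\tau^w=\infty$ on $[L,\infty)$. If $\lambda=0$ we set
$\tau^w\equiv\infty$. In either case, define
\begin{equation}\label{eq:F}
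F^w_t(x)=f_0(x)+\lambda t+\int_0^x w(v)\big(\tau^w(v)\wedge t\big)\dd v.
\end{equation}
In words, $F_t$ is never shifted: each piece of its graph simply stops being
tilted when it dies.

\begin{lemma}\label{lem:alive}
If $\lambda>0$, then $t<\tau^w(x)$ if and only if $\bar F^w_t(x)<0$.
\end{lemma}

\begin{proof}
Both statements hold if $x\ge L$. For $x<L$, comparing \eqref{eq:F} with
\eqref{eq:tau} gives $\bar F_t^w(x)\le\lambda(t-\tau^w(x))$. Equality holds if
$\tau^w(x)\le t$, since then $\tau^w\wedge t=\tau^w$ on $[0,x]$.
\end{proof}

\begin{definition}\label{def:nu}
Let $\nu$ be the image under $\tau$ of Lebesgue measure on $\{\tau<\infty\}$, so
that
\[
\Phi(t)=\Leb\{x:\tau(x)\le t\}=\inf\{x:\tau(x)>t\}.
\]
\end{definition}

If $\lambda=0$ then $\nu=0$. If $\lambda>0$, then $\tau(x)\le t$ implies
$0\le F_t(x)\le f_0(x)+(\lambda+x)t$. By Lemma \ref{lem:f0}(a) this fails for
large $x$, and when $t=0$ it fails for all $x>0$. So $\Phi(t)<\infty$,
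$\Phi(0)=0$ and $g_0=f_0$.

Next, $\tau\wedge t=t-(t-\tau)^+$. The function $(t-\tau)^+$ vanishes to the
right of $\Phi(t)$, and its integral is $\int_0^t\Phi(s)\dd s$ by Fubini's
theorem. Therefore \eqref{eq:g} becomes
\begin{equation}\label{eq:gF}
g_t(x)=F_t\big(x+\Phi(t)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
If $\lambda=0$, then (ii) is Lemma \ref{lem:f0}(c) and (iii) is trivial. Let
$\lambda>0$. By Lemma \ref{lem:alive},
\begin{equation}\label{eq:passage}
\Phi(t)=\inf\{x:F_t(x)<0\}.
\end{equation}
If $L=\infty$, then $F_t$ is continuous and $F_t(0)=\lambda t\ge0$, so
$g_t(0)=F_t(\Phi(t))=0$. This is (ii). For (iii), note that for every integer
$N\ge1$,
\[
\{\Phi(t)\le x\}=\bigcap_{k\ge N}\{\tau(x+1/k)>t\}\in\mathcal F_{x+1/N}.\qedhere
\]
\end{proof}

\subsection{Excursions and particles}

\begin{definition}\label{def:particles}
\emph{Particle} $i$ has mass $m_i$, \emph{death time} $T_i=\tau(x_i)$ and
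\emph{height} $Y_i(t)=\bar F_t(x_i)$. It is \emph{alive} at time $t$ if $t<T_i$.
A \emph{block} at time $t$ is a maximal set of living particles of equal height.
\end{definition}

\begin{lemma}\label{lem:blocks}
For every $t\ge0$, the excursion lengths of $g_t$ are the masses of the blocks
at time $t$, with the same multiplicities.
\end{lemma}

\begin{proof}
The function $g_t$ is right-continuous and lower semi-continuous, and it tends
to $-\infty$. So if $c$ is a finite value of $\bar g_t$, the set
$\{\bar g_t=c\}$ is an interval with endpoints $l=\min\{x:g_t(x)\le c\}$ and
$r=\inf\{x:g_t(x)<c\}<\infty$, and $g_t(l)=c$. Comparing with Definition
\ref{def:exc}, the excursion lengths are the non-zero numbers among
$\Leb\{\bar g_t=c\}$, $c\in\R$.

By \eqref{eq:gF} and \eqref{eq:passage} we have
$\bar g_t(x)=\bar F_t(x+\Phi(t))$ for $x>0$; this is trivial if $\lambda=0$.
Since $f_0$ is constant on $I_i$ and the integrands in \eqref{eq:tau} and
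\eqref{eq:F} are non-negative, $\tau=T_i$ and $\bar F_t=Y_i(t)$ throughout
$I_i$. Lemma \ref{lem:f0}(b) now gives
\[
\Leb\{\bar g_t=c\}=\Leb\{\tau>t,\ \bar F_t=c\}
=\sum_i m_i\ind[T_i>t,\ Y_i(t)=c].\qedhere
\]
\end{proof}

\section{Rigid representation: finitely many blocks}\label{sec:finite}

We truncate by keeping $f_0$ and tilting only finitely many of its steps. Let
$w_n$ be the indicator of $\bigcup_{i\le n}I_i$. The \emph{$n$th particle
system} consists of the particles $i\le n$, with death times
$T_i^{(n)}=\tau^{w_n}(x_i)$, heights $Y_i^{(n)}(t)=\bar F_t^{w_n}(x_i)$, and
blocks as in Definition \ref{def:particles}. Our aim in this section is the
following result.

\begin{proposition}\label{prop:finite}
The set of blocks of the $n$th particle system is a Markov chain with the rates
\eqref{eq:rates}, started from singletons.
\end{proposition}

In the rest of the section all labels are at most $n$, and we omit the
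superscripts $(n)$ and $w_n$. We first check that the living particles move as
in \cite[Section 3.3]{MR}.

\begin{lemma}\label{lem:speed}
Particle $i$ is alive exactly when $Y_i(t)<0$. The function $Y_i$ is continuous
and piecewise linear, with $Y_i(0)=-E_i$ and right derivative
\begin{equation}\label{eq:speed}
\lambda+\sum_j m_j\ind[\,Y_i(t)<Y_j(t)<0\,].
\end{equation}
\end{lemma}

\begin{proof}
The function $F_t$ is non-decreasing on each of the finitely many intervals
$I_k$. If $u$ lies in none of them and $I_k$ is the next one to its right, then
$F_t(u)\ge F_t(x_k)$. Hence
\[
Y_i(t)=\min_{k:\,x_k\le x_i}F_t(x_k),\qquad\text{where}\qquad
F_t(x_k)=-E_k+\lambda t+\sum_{j:\,x_j<x_k}m_j(T_j\wedge t).
\]
So $Y_i$ is continuous and piecewise linear, and starts at $-E_i$. The first
claim is Lemma \ref{lem:alive} if $\lambda>0$. If $\lambda=0$ it holds because
$Y_i(t)\le-\min_kE_k<0$.

The right derivative of $t\mapsto F_t(x_k)$ is $\lambda$ plus the living mass to
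the left of $x_k$. The right derivative of a finite minimum is the least of the
right derivatives of the minimisers, so here it is that of the leftmost
minimiser $k$. For this $k$ we have $x_j<x_k$ if and only if $Y_j(t)>Y_i(t)$,
which gives \eqref{eq:speed}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
By \eqref{eq:speed}, particles which meet stay together, and the blocks rise at
constant speeds between consecutive \emph{events}, that is, mergers and deaths.
Call minus the height of a block its \emph{depth}. Suppose that the current
blocks have masses $b=(b_1,\dots,b_r)$ and that, given the past of the process
of blocks, their depths $y=(y_1,\dots,y_r)$ have density
\[
\rho_b(y)=\prod_k b_ke^{-b_ky_k}.
\]
This is true at time $0$. Until the next event, block $k$ has speed
$v_k=\lambda+\sum_{l:\,y_l<y_k}b_l$. Whatever the order of the depths,
\[
\sum_k b_kv_k=\lambda\sum_k b_k+\sum_{k<l}b_kb_l=:q,
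\]
which is the total rate in \eqref{eq:rates}. If $q=0$ nothing more happens.
Otherwise let $s$ be the waiting time until the next event. If that event is a
single merger or death, let $b'$ and $z$ be the masses and depths of the $r-1$
blocks just after it. The sum of mass times depth falls at rate $q$ and is
unchanged by the event itself, so
\begin{equation}\label{eq:density}
\rho_b(y)=\frac{\prod_k b_k}{\prod_k b'_k}\;e^{-qs}\rho_{b'}(z).
\end{equation}

Prescribe the event to be ``$k$ dies'' (possible only if $\lambda>0$) or ``$l$
catches up with $k$ from below''. Then any $s>0$ and any $z$ with distinct
positive entries arise from exactly one $y$. Indeed, $z$ and the event determine
the order of the old blocks, hence their speeds $v$, and we recover $y$ by
adding $sv$ to their depths at the moment of the event. Deeper blocks are
strictly faster, so this $y$ has the right order and produces no earlier event.
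The map $(s,z)\mapsto y$ is linear on each region where the order of the entries
of $z$ is fixed, and we compute its Jacobian.

\smallskip
{\bf Death of $k$.} Here $y_k=\lambda s$ and $y_p=z_p+sv_p$ for $p\ne k$, so the
Jacobian is $\lambda$. The ratio in \eqref{eq:density} is $b_k$. On this event,
$(s,z)$ therefore has density
\[
\lambda b_k\,e^{-qs}\rho_{b'}(z).
\]

{\bf Merger of $k$ and $l$.} If they meet at depth $z_*$, then $y_k=z_*+sv_k$,
$y_l=z_*+sv_l$, and $y_p=z_p+sv_p$ for $p\ne k,l$. The Jacobian $|v_l-v_k|$
equals $b_k$ if $l$ comes from below, and $b_l$ if $k$ does. The ratio in
\eqref{eq:density} is $b_kb_l/(b_k+b_l)$. Adding the two cases, we get the
density
\[
b_kb_l\,e^{-qs}\rho_{b'}(z).
\]

These densities have total mass $\int_0^\infty qe^{-qs}\dd s=1$, so simultaneous
events have probability zero. They show that the next event and its waiting time
have the law prescribed by \eqref{eq:rates}, and that given both, the new depths
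have density $\rho_{b'}$. The proposition follows by induction on the number of
events.
\end{proof}

\section{Extension to $\ltwoord$}\label{sec:limit}

In this section we prove Theorem \ref{thm:main}(i). The \emph{$n$th graph
system} is the construction of Definition \ref{def:graph} on the vertices
$i\le n$, with the same times $\xi$. In any of our systems, call $i$ and $j$
\emph{separated} at time $t$ if they are both alive and lie in different blocks.

\begin{proposition}\label{prop:limit}
The following holds almost surely, both for the particle systems and for the
graph systems. In the full system, $i$ is alive on a time interval $[0,T_i)$,
and $i\ne j$ are separated on a time interval $[0,S_{ij})$. The same is true in
the $n$th system, with endpoints $T_i^{(n)}$ and $S_{ij}^{(n)}$, and as
$n\to\infty$,
\[
T_i^{(n)}\to T_i\qquad\text{and}\qquad S_{ij}^{(n)}\to S_{ij}
\qquad\text{in }[0,\infty].
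\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By the memoryless property, the blocks of the $n$th graph system form the Markov
chain of Proposition \ref{prop:finite}. So the array
$(T_i^{(n)},S_{ij}^{(n)})_{i,j\le n}$ has the same law for the particles as for
the graph. By Proposition \ref{prop:limit}, so does every finite part of the
array $(T_i,S_{ij})_{i,j}$, and hence the whole array. In both models this array
determines the blocks at all times by the same rule: $i$ is alive when $t<T_i$,
and $i\neq j$ share a block when $S_{ij}\le t<T_i\wedge T_j$. The two processes
of block masses therefore have the same law. By Lemma \ref{lem:blocks} and
Definition \ref{def:graph}, these processes are $(\ORDX(g_t))_{t\ge0}$ and
$(\mathbf m_t)_{t\ge0}$.
\end{proof}

\begin{remark}
If the two models are coupled so that their arrays coincide, then almost surely
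$\ORDX(g_t)=\mathbf m_t$ for all $t$ simultaneously. Thus $\ORDX(g_t)$ inherits
all path properties of $\mathbf m_t$, such as being almost surely \cadlag{} in
the $\ell_2$ norm \cite[Proposition 1.1]{RathFeller}.
\end{remark}

\subsection{Truncation of the particle system}

\begin{proof}[Proof of Proposition \ref{prop:limit} for the particles]
By Lemma \ref{lem:f0}(b), $w_n\to1$ almost everywhere on $[0,L)$. Lemma
\ref{lem:tau} (which is not needed if $\lambda=0$) and \eqref{eq:F} give
$T_i^{(n)}\to T_i$, and $F_t^{w_n}\to F_t$ uniformly on $[0,x_i]$. Hence
$Y_i^{(n)}(t)\to Y_i(t)$ for every $t$.

Suppose $x_i<x_j$, so that $T_i\le T_j$, and consider the gap
$\gamma=Y_i-Y_j\ge0$. It is continuous by \eqref{eq:F}, and the pair is
separated exactly when $t<T_i$ and $\gamma(t)>0$. The same applies to
$\gamma^{(n)}=Y_i^{(n)}-Y_j^{(n)}$ in the $n$th system. By \eqref{eq:speed},
$\gamma^{(n)}$ is non-increasing, and so is its limit $\gamma$. Thus the times
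of separation form intervals $[0,S^{(n)}_{ij})$ and $[0,S_{ij})$.

The two strict inequalities which express separation at a time $t<S_{ij}$
persist for large $n$, so $\liminf S_{ij}^{(n)}\ge S_{ij}$. On the other hand,
\eqref{eq:speed} shows that $\gamma^{(n)}$ decreases at rate at least $m_i$
while the pair is separated. Therefore
\[
S_{ij}^{(n)}\le T_i^{(n)}\qquad\text{and}\qquad
S_{ij}^{(n)}\le t+\gamma^{(n)}(t)/m_i\quad\text{for all }t\ge0.
\]
If $S_{ij}=T_i$ we use the first bound. Otherwise $\gamma(S_{ij})=0$, and we use
the second with $t=S_{ij}$. Either way, $\limsup S_{ij}^{(n)}\le S_{ij}$.
\end{proof}

\subsection{Truncation of the graph}

\begin{lemma}\label{lem:paths}
Almost surely, for all $t$, any two vertices are joined by only finitely many
simple paths in $G_t$, and each component of $G_t$ is struck only finitely often
during $[0,t]$.
\end{lemma}

\begin{proof}
By monotonicity we may fix an integer $t$. Add a vertex $0$ of mass
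$m_0=\lambda$, and join it to every $i$ with $\xi_{0i}\le t$. Different struck
vertices in the component of $i$ give different simple paths from $i$ to $0$. So
it suffices to prove the first claim in the enlarged graph.

A simple path from $a$ to $b$ with interior vertices $u_1,\dots,u_k$ is present
with probability at most $tm_am_b\prod_l(tm_{u_l}^2)$. Choose $N$ with
$t\sum_{u\ge N}m_u^2\le1/2$. The interior of the path contains $r\le N$ vertices
with labels below $N$, and these cut it into $r+1$ possibly empty stretches with
labels at least $N$. Summing over one such stretch contributes a factor of at
most $\sum_{k\ge0}2^{-k}=2$. Hence the expected number of simple paths from $a$
to $b$ is at most
\[
tm_am_b\sum_{r=0}^N2^{r+1}\Big(t\sum_{u<N}m_u^2\Big)^r<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit} for the graph]
By construction $i$ is alive on an interval $[0,T_i)$. Once $i$ and $j$ are
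joined by a living path, they remain so until one strike kills them both. Their
separation therefore ends for good at $T_i\wedge T_j$, or earlier if a living
simple path between them is completed. In the latter case there is a first such
moment, by Lemma \ref{lem:paths}. So they are separated on an interval
$[0,S_{ij})$, and likewise in the $n$th system.

Fix $t$ and a component $C$ of $G_t$, and let $s_1<\dots<s_k\le t$ be the times
at which $C$ is struck. We claim that for each $l\le k$ and $u\in C$, the full
system and the $n$th system agree, for all large $n$, on whether $u$ survives
the first $l$ of these strikes. This is trivial for $l=0$. The $l$th strike
kills $u$ if and only if some simple path of $G_{s_l}$ from $u$ to the struck
vertex consists of survivors of the first $l-1$ strikes. By Lemma
\ref{lem:paths}, only finitely many vertices lie on simple paths of $G_{s_l}$
between these two. For large $n$ they all belong to the $n$th system, and the
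induction hypothesis applies to all of them. This proves the claim.

Hence for large $n$ the two systems agree on whether $i$ is alive at time $t$.
They also agree on whether $i$ and $j$ are separated at time $t$, since this is
decided by the survival of finitely many vertices: $i$, $j$, and those on simple
paths of $G_t$ between them. As $t$ was arbitrary, the endpoints of the
intervals converge.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Application: uniqueness of the shift}\label{sec:unique}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
The deterministic arguments of Section \ref{sec:death} do not use the
monotonicity of $f_0$. They apply here with $L=\infty$, except that $\Phi(0)$
may be positive. They give a locally finite $\nu$ with $g_t(0)=0$ and $F_t\ge0$
on $[0,\Phi(t)]$. By \eqref{eq:gF} and the joint continuity of $F$, we have
$g_{t-}(x)=F_t(x+\Phi(t-))$. So \eqref{eq:control} holds.

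Conversely, let $\nu$ satisfy \eqref{eq:control}. Then
$0=g_t(0)\ge f_0(\Phi(t))+\lambda t$, so $\Phi$ is unbounded and
$\theta(x)=\min\{t:\Phi(t)\ge x\}$ is finite and non-decreasing. Put
$R(u)=f_0(u)+\int_0^u\theta(v)\dd v$. If $\Phi(t-)\le u\le\Phi(t)$, then Fubini's
theorem gives $\int_0^u\theta(v)\dd v=ut-\int_0^t\Phi(s)\dd s$, and so by
\eqref{eq:g},
\begin{equation}\label{eq:R}
R(u)+\lambda t=g_{t-}\big(u-\Phi(t-)\big).
\end{equation}
Given $x$, take $t=\theta(x)$, so that $\Phi(t-)\le x\le\Phi(t)$. Putting $u=x$
in \eqref{eq:R} gives $\lambda\theta(x)\ge-R(x)$. Since this holds for every $x$
and $\theta$ is non-decreasing, $\lambda\theta\ge-\bar R$. Putting $u=\Phi(t-)$
and using $g_{t-}(0)=0$ gives $\lambda\theta(x)=-R(u)\le-\bar R(x)$. Thus
$\theta$ solves \eqref{eq:intro}, and $\theta=\tau$ by Lemma \ref{lem:tau}. As
$\Phi(t)=\Leb\{\theta\le t\}$, the measure $\nu$ is the one in Definition
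\ref{def:nu}.
\end{proof}

\end{document}
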